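\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\EE}{{\mathbb E}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cyc}{cyc}

\title{Syntactic complexity of almost all regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Syntactic Complexity of Almost All Regular Languages}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The syntactic semigroup of a regular language with $n$ left quotients can have $n^n$ elements, and its worst-case size is known for many subclasses. We study its typical size.
We prove that, over any fixed alphabet with $k\ge2$ letters, almost all languages with $n$ quotients have syntactic complexity between $\exp(\sqrt n/\ln^c n)$ and $\exp(\sqrt n\ln^c n)$, where $c$ is an absolute constant.
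The same bounds hold for the size of the semigroup generated by $k$ random transformations of an $n$-element set.
They also hold for the state complexity of the reverse, and hence for the typical running time of Brzozowski's minimization algorithm.
The upper bounds follow from a law valid for all words at once: in almost every automaton, every word of length $\ell\le\sqrt n/\ln^c n$ has an image of at most $(2+o(1))n/(\ell+1)$ states.
\end{abstract}

\section{Introduction}

The notions used informally here are defined in Section~\ref{sec:prelim}.

A regular language $L$ has two classical measures of size. Its \emph{state complexity} $\kappa(L)$ counts the states of its minimal deterministic finite automaton (DFA). Its \emph{syntactic complexity} $\sigma(L)$ counts the transformations that non-empty words induce on those states. The second number governs the cost of every algorithm that builds the syntactic semigroup. It also bounds the state complexity of the reverse $L^R$, which equals the number of atoms of $L$~\cite{BrTa14}.

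Work on syntactic complexity has concentrated on the worst case; see the survey~\cite{Brz17}. If $\kappa(L)=n$, then $\sigma(L)\le n^n$, and two letters suffice to come close to this bound~\cite{HoKo04,KLS05}. Brzozowski, Szyku{\l}a and Ye~\cite{BSY18} found the maxima $n^{n-1}$, $n^{n-1}+n-1$ and $n^{n-2}+(n-2)2^{n-2}+1$ for right, left and two-sided ideals. Even star-free languages can exceed $n!$~\cite{BrSz15}. The witnesses in these results are very special automata.

Our question is how large $\sigma(L)$ is for a \emph{typical} language with $n$ quotients over a fixed alphabet. In algebraic terms, how large is the semigroup generated by $k$ random transformations? For permutations the answer is Dixon's theorem~\cite{Dix69}: two random permutations almost always generate at least $n!/2$ elements. For transformations we obtain a very different answer. For every fixed $k\ge 2$, almost all languages with $n$ quotients over $k$ letters satisfy
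\[
\exp\bigl(\sqrt n/\ln^c n\bigr)\ \le\ \sigma(L),\ \kappa(L^R)\ \le\ \exp\bigl(\sqrt n\,\ln^c n\bigr).
\]

The closest earlier result is due to De Felice and Nicaud~\cite{FeNi13,FeNi16}. Using the cycles of a single letter, they proved that $\kappa(L^R)$ is typically super-polynomial, and so is the running time of Brzozowski's double-reversal minimization algorithm~\cite{Brz62}. We know of no earlier lower bound of the form $\exp(n^{\Omega(1)})$, and of no upper bound of the form $\exp(o(n))$, for either quantity.

Random transformation semigroups have otherwise been studied mainly through synchronization. Cameron~\cite{Cam13} conjectured, and Berlinkov~\cite{Ber16} proved, that they almost always contain a constant transformation. Nicaud~\cite{Nic19}, Chapuy and Perarnau~\cite{ChPe22} and Martinsson~\cite{Mar23} found short words inducing one. These results show that \emph{some} word has a small image. To bound the size of the semigroup we show that \emph{every} long word has a small image.

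There are two obstacles. First, the paths followed under a long word use the same transitions many times, so successive steps are not independent. Second, there are exponentially many words, while for a word such as $a^\ell$ the size of the image is only weakly concentrated. We handle both with one parameter, the substring complexity $d(w)$ of~\cite{KNP23,RRRS13}. Up to logarithmic factors, $w$ can be described with $d(w)$ bits. We show that $w$ also has a position at which somewhat more than $d(w)$ transitions can be redrawn without disturbing most paths. This gives failure probabilities small enough to be summed over all words.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:runs} treats families of paths in a random DFA. Images of words are bounded in Section~\ref{sec:rank}. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:conc} lists what remains open.

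\section{Preliminaries}\label{sec:prelim}

Fix an alphabet $\Sig$ with $k\ge 2$ letters, and let $Q_n=\{0,\dots,n-1\}$. In a DFA $\cD=(Q_n,\Sig,\delta,0,F)$ we write $qw$ for $\delta(q,w)$, and $Zw$ for the image of a set $Z$. The \emph{rank} of $w$ is $\rk(w)=|Q_nw|$. The \emph{transition semigroup} $T(\cD)$ consists of the transformations induced by non-empty words. If $\cD$ accepts $L$, then $\sigma(L)\le|T(\cD)|$, with equality when $\cD$ is minimal. The number $\kappa(L^R)$ equals the number of distinct sets
\begin{equation}\label{eq:atoms}
\{q \mid q \text{ is reachable and } qw\in F\},\qquad w\in\Sig^*;
\end{equation}
see~\cite{Brz62}. In particular $\kappa(L^R)\le\sigma(L)+1$.

A \emph{transition} is a pair $(q,a)\in Q_n\times\Sig$, and its \emph{target} is $qa$. Deleting a set $X$ of transitions gives a partial DFA $\cB=\cD-X$, and we write $\cB\subseteq\cD$. The state $qw$ is defined in $\cB$ if its path avoids $X$.

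In a \emph{random DFA} all targets are independent and uniform in $Q_n$, and $F$ is an independent uniform subset of $Q_n$. We use the following known facts only at the end of Section~\ref{sec:main}.

\begin{proposition}\label{prop:known}
Let $\omega>3/4$ be the positive root of $1-x=e^{-kx}$.
\begin{enumerate}
\item The proportion of reachable states in a random DFA tends to $\omega$ in probability~{\rm\cite{CaNi12,Gru73}}.
\item A random DFA with $\lceil n/\omega\rceil$ states has exactly $n$ reachable states with probability $\Theta(n^{-1/2})$~{\rm\cite{CaNi12}}.
\item Among the $n$-state DFAs in which all states are reachable, the proportion of minimal ones has a positive limit~{\rm\cite{BDS12}}.
\end{enumerate}
\end{proposition}

Throughout, $n$ is sufficiently large in terms of $k$, and
\[
\nu=\ln n,\qquad \ell_0=\lfloor \sqrt n/\nu^{C}\rfloor ,
\]
where $C$ is a sufficiently large absolute constant. We write $x\lesssim y$ if $x\le\nu^cy$ for an absolute constant $c$. Neither these exponents nor those denoted explicitly by $c$ in the lemmas depend on $C$, so $C$ can be chosen last. An event is \emph{negligible} if its probability is $O(e^{-\nu^2})$.

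For $w=w_1\cdots w_\ell$ let $w(i,j]=w_{i+1}\cdots w_j$. A \emph{run} on $w$ from time $i$ to time $j$ is a sequence of states $q_i,\dots,q_j$ with $q_t=q_{t-1}w_t$. It has \emph{length} $j-i$ and \emph{label} $w(i,j]$, and it \emph{uses} the transition $(q_{t-1},w_t)$ at \emph{step} $t$. It is \emph{closed} if $i<j$ and $q_i=q_j$.

A family of runs is \emph{disjoint} if no two of them use the same transition at the same step. For example, runs that end at the same time in distinct states are disjoint. The \emph{weight} of a transition is the number of runs of the family that use it at some step. In a disjoint family all weights are at most $\ell$.

Let $p_j(w)$ be the number of distinct factors of $w$ of length $j$. The \emph{substring complexity} of $w$ is $d(w)=\max_{j\ge1}p_j(w)/j$. It does not increase on passing to a factor, and $d(uv)\le d(u)+d(v)+1$. For non-empty $w$ we have $1\le d(w)\le|w|$. The first part of the next lemma rests on the relation between $d(w)$ and Lempel--Ziv parsing found in~\cite{RRRS13}; we include the argument.

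\begin{lemma}\label{lem:words}
\begin{enumerate}
\item $\sum_{1\le|w|\le n}e^{-\nu^3d(w)}\le e^{-\nu^3/2}$.
\item Let $g$ be a non-empty factor of $w$ at a given position. There are $j\ge1$ and a set $P$ of at least $d(g)/2$ steps, any two at least $j$ apart, such that for each $\tau\in P$ the factor $w(\tau-j,\tau]$ lies inside $g$ and occurs at most $2|w|/d(g)$ times in $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Parse $w$ from left to right into phrases, each being the shortest factor that has no occurrence starting earlier; the last phrase may be incomplete. Consider the phrases with length in $[j,2j)$. All but $O(1)$ of them lie in at least $2j$ intervals of length $4j$, and an interval contains at most four of them. An interval containing a complete phrase is the leftmost occurrence of its factor, so there are at most $4jd(w)$ such intervals. Hence there are $O(d(w))$ phrases in this range of lengths, and $O(d(w)\nu)$ in all.

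A phrase is determined by its length, its last letter, and the position of an earlier occurrence of the rest of it. Thus $e^{O(D\nu^2)}$ words of length at most $n$ have $d(w)\le D$, for $D\ge1$. The bound follows.

2. Choose $j$ with $p_j(g)=jd(g)$. These factors have at most $|w|$ occurrences in $w$ altogether, so at least half of them occur at most $2|w|/d(g)$ times each. Take one occurrence inside $g$ of each such factor. Among their last positions, let $P$ be a largest residue class modulo $j$.
\qed
\end{proof}

\begin{remark}\label{rem:union}
Suppose that each non-empty word $w$ of length at most $n$ has $n^{O(1)}$ associated events, each of probability at most $n^{O(1)}e^{-\nu^3d(w)}$. By Lemma~\ref{lem:words}, the union of all these events is negligible.
\end{remark}

\section{Runs in a Random DFA}\label{sec:runs}

From now on $\cD$ is a random DFA. Once a statement has been proved outside a negligible event, we assume that $\cD$ satisfies it. Probabilities are always computed without conditioning on these assumptions.

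\subsection{Transitions of Small Weight}

The \emph{graph} of a family of runs consists of the states and transitions on these runs. A state of the graph is \emph{special} if it has in-degree at least 2, or out-degree at least 2, or is an end of a run. An \emph{arc} is a non-empty path between special states with no special state in its interior. Each transition of the graph lies on exactly one arc, and a run that uses it traverses that whole arc.

Suppose there are $s$ runs, and let $t=\sum_q\max(\mathrm{indeg}(q)-1,0)$. At most $t$ states have in-degree at least 2. Since $\sum_q(\mathrm{outdeg}(q)-1)\le t$ and at most $s$ states have out-degree 0, at most $t+s$ have out-degree at least 2. Therefore there are
\begin{equation}\label{eq:arcs}
\text{at most } 2t+3s \text{ special states and at most } k(2t+3s) \text{ arcs.}
\end{equation}

\begin{lemma}\label{lem:arcs}
Outside a negligible event, for every $w$ with $1\le|w|\le\ell_0$, the graph of every family of $s$ runs on $w$ of total length $M$ has $\lesssim M^2/n+s+d(w)$ arcs.
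\end{lemma}
\begin{proof}
Fix $w$, the first states of the runs and their time intervals; given $w$ and $s$ there are at most $n^{3s}$ choices. Follow the runs, revealing each target when it is first needed. Then $t$ counts the revealed targets that equal an earlier one, and each does so with conditional probability at most $M/n$. Thus $\EE e^{t}\le e^{2M^2/n}$, and
\[
\Pr\bigl(t\ge 2M^2/n+\nu^3(s+d(w))\bigr)\le e^{-\nu^3(s+d(w))}.
\]
Sum over the choices and over $s$, and apply Remark~\ref{rem:union} and~\eqref{eq:arcs}.
\qed
\end{proof}

Let $\cyc(x)$ be the largest size of a disjoint family of closed runs of length at most $x$, on any one word, that all start at the same time or all end at the same time. We first show that, at the end of a rare factor, most runs use transitions of small weight. The bound involves $\cyc$, which we estimate afterwards.

\begin{lemma}\label{lem:light}
Let $|w|=\ell\le\ell_0$, and let $\cF$ be a disjoint family of $s$ runs on $w$ of total length $M$. Let $P\subseteq\{j,\dots,\ell\}$ be a non-empty set of steps, any two at least $j\ge1$ apart, such that each $w(\tau-j,\tau]$ with $\tau\in P$ occurs at most $\lambda/2$ times in $w$. Then the number of runs that use a transition of weight at least $\lambda$ at step $\tau$, averaged over $\tau\in P$, is at most
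\[
\cyc(\ell/\nu^2)+\frac{\nu^c}{|P|}\Bigl(\frac{M^2}{n\lambda}+s+\ell\, d(w)\Bigr).
\]
\end{lemma}
\begin{proof}
We count the pairs $(\pi,\tau)\in\cF\times P$ such that $\pi$ uses at step $\tau$ a transition $\xi$ of weight at least $\lambda$. For each $\tau$, at most $\cyc(\ell/\nu^2)$ runs use their transition $\xi$ again within the next $\ell/\nu^2$ steps. In at most $s$ pairs, $\pi$ starts after time $\tau-j$. Discard both kinds of pairs.

For a remaining pair, call the part of $\pi$ between times $\tau-j$ and $\tau$ its \emph{segment}, regarded as a path in $\cD$. By disjointness, each occurrence of its label in $w$ accounts for at most one run containing this path. So at most $\lambda/2$ runs contain the segment.

Fix $b=2^i\lambda\le\ell$, where $i\ge0$, and let $K$ be the number of remaining pairs in which $\xi$ has weight in $[b,2b)$. Select each run of $\cF$ independently with probability $p=1/(4b)$. A pair \emph{succeeds} if exactly two of the runs using $\xi$ are selected, namely $\pi$ and a run that does not contain the segment. This has probability at least
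\[
p\cdot(b/2)\,p\cdot(1-p)^{2b}\ge p/16 .
\]

Assign a successful pair to the arc containing $\xi$ in the graph of the selected runs. This arc does not contain the segment, since the second run traverses the whole arc. Hence the traversal of the arc by $\pi$ that includes step $\tau$ starts after time $\tau-j$. It follows that different pairs with the same run and the same arc belong to different traversals. These start more than $\ell/\nu^2$ steps apart, because a later traversal uses $\xi$ again. Only two selected runs traverse the arc, so it receives at most $2(\nu^2+1)$ pairs.

The total length $M'$ of the selected runs satisfies $\EE M'^2\le p^2M^2+ps\ell^2$, and $\ell^2\le n$. Taking expectations in Lemma~\ref{lem:arcs} gives $pK\lesssim p^2M^2/n+ps+d(w)$. Thus $K\lesssim M^2/(n\lambda)+s+\ell d(w)$. There are at most $\nu$ values of $b$.
\qed
\end{proof}

\subsection{Guessing Targets}

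The next lemma says that targets of transitions of small weight cannot be predicted much better than by chance. Its proof counts tuples of non-interfering events, in the spirit of Erd\H{o}s and Tetali~\cite{ErTe90}.

A \emph{guessing scheme} of density $\beta$ is fixed before $\cD$ is drawn. It has a finite set $I$ of indices. Each $i\in I$ comes with a state $z_i$, a word $u_i$, a letter $a_i$, and a rule assigning to every partial DFA $\cB$ a set $U_i(\cB)$ of at most $\beta n$ states. The \emph{key} of $i$ is the transition $(z_iu_i,a_i)$. A \emph{certificate} for $i$ is a set $G$ of transitions such that
\begin{itemize}
\item $G$ contains the path from $z_i$ labelled $u_i$, but not the key, and
\item the target of the key belongs to $U_i(\cB)$ for every $\cB\subseteq\cD$ containing $G$.
\end{itemize}

\begin{lemma}\label{lem:guess}
Fix a guessing scheme and an integer $m\ge1$. With probability at least $1-e^{-m}$ the following holds. If $s$ indices have certificates, and the key of each is the key, or lies in the certificate, of at most $s/(8m)$ of them, then $s\le22\beta|I|$.
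\end{lemma}
\begin{proof}
Let $\Xi$ count the $m$-tuples of indices whose keys form a set $X$ of size $m$ such that, for each index $i$ in the tuple, $z_iu_i$ is defined in $\cD-X$ and the target of the key of $i$ is in $U_i(\cD-X)$. Fix a tuple and a list $X$ of distinct transitions. Whether the paths avoid $X$ and lead to these keys depends only on $\cD-X$, and this happens for at most one list. Given $\cD-X$, the targets of $X$ are independent and uniform. Hence $\EE\,\Xi\le(\beta|I|)^m$, and $\Xi\le(e\beta|I|)^m$ with probability at least $1-e^{-m}$.

Among the $s$ indices, say that $i$ \emph{blocks} $i'$ if the key of $i$ is the key of $i'$ or lies in its certificate. At least $s/2$ indices are blocked by at most $s/(4m)$ indices. Choose $m$ of these in turn so that none blocks another. There are at least $s/2-m\cdot 3s/(8m)=s/8$ choices each time, so $\Xi\ge(s/8)^m$. Finally, $8e<22$.
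\qed
\end{proof}

\begin{lemma}[Closed Runs]\label{lem:cyc}
Outside a negligible event, $\cyc(x)\lesssim x$ for $0\le x\le\ell_0$.
\end{lemma}
\begin{proof}
With $c\ge0$ as in Lemma~\ref{lem:light}, we prove $\cyc(x)\le\nu^{c+6}x$ by induction on $\lfloor x\rfloor$. For $x<1$ there are no closed runs. Otherwise take a non-empty family of size $\cyc(x)$, if there is one. Its labels are all prefixes, or all suffixes, of one word. Choose $s\ge\cyc(x)/\nu$ of its runs whose labels have substring complexities within a factor 2 of each other. Let $w$ be the longest of their labels and $g$ the shortest, and put $\ell=|w|$ and $d=d(w)$. It suffices to refute $s>\nu^{c+5}\ell$.

Assume this inequality and set $\lambda=s/(\nu^4d)>\nu^{c+1}\ell/d$. We claim that at some step $\tau$ of $g$ at least $s/2$ runs use transitions of weight less than $\lambda$. If $d\le\nu^{c+1}$, then $\lambda>\ell$ and any step will do. Otherwise Lemma~\ref{lem:words} gives at least $d/4$ steps in $g$ to which Lemma~\ref{lem:light} applies. At one of them the number of exceptions is at most
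\[
\cyc(\ell/\nu^2)+4\nu^c\bigl(s\nu^4\ell^2/n+s/d+\ell\bigr)\le s/2 ,
\]
by induction and the choice of $\ell_0$. This proves the claim.

Consider one of these runs, and suppose that it uses $\xi=(q,w_\tau)$, with target $y$, at step $\tau$. The run contains a path from $y$ to $q$ avoiding $\xi$. Indeed, if it uses $\xi$ more than once, take the part between step $\tau$ and an adjacent use; otherwise go around the closed run. The label $u$ of this path has one of the forms
\[
w(\tau,t],\qquad w(t,\tau-1],\qquad w(\tau,t]\,w(0,\tau-1],\qquad w(\tau,\ell]\,w(t,\tau-1].
\]
Given $w$ and $\tau$, there are at most $2(\ell+1)$ such words.

Use the guessing scheme whose indices are the pairs $(y,u)$, with key $(yu,w_\tau)$ and guess $\{y\}$. It has $\beta|I|\le2(\ell+1)$. Our runs give at least $s/2$ indices with distinct keys, and the paths just found are certificates. For $m=\lceil\nu^3d\rceil$ we have $\lambda\le s/(16m)$. By Remark~\ref{rem:union} we may assume that the conclusion of Lemma~\ref{lem:guess} holds for all $w$ and $\tau$. Then $s/2\le44(\ell+1)$, a contradiction.
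\qed
\end{proof}

\section{Ranks of Words}\label{sec:rank}

Let $\mu_w(q)$ be the number of states that $w$ maps to $q$, and for $\theta\ge0$ let
\[
f_w(\theta)=\frac1n\sum_{q\in Q_n}\bigl(1-e^{-\theta\mu_w(q)}\bigr).
\]
If $Z$ contains each state independently with probability $1-e^{-\theta}$, then $\EE|Zw|=nf_w(\theta)$. The function $f_w$ is increasing and concave, and tends to $\rk(w)/n$ as $\theta\to\infty$.

If the letter $a$ in a word $uav$ sent the states of $Zu$ to fresh random targets, then $f_{uav}(\theta)$ would be close to $f_v(f_u(\theta))$. We prove the upper half of this estimate at suitable positions of every word, and then iterate it. In this section
\[
\gamma=\nu^{-2},\qquad \eta=\gamma^4,\qquad \zeta=\eta^2/100 .
\]

\subsection{Cutting a Word}

Let $1\le|w|=\ell\le\ell_0$, and put $d=d(w)$, $\lambda=\lceil\sqrt n/d\rceil$ and $b=3\nu^2\lambda$. For $Z\subseteq Q_n$, consider the runs on $w$ that start in $Z$ at time 0. The \emph{load} of a transition is the number of steps at which at least one of them uses it. Let $H(Z,\tau)$ be the number of transitions of load greater than $b$ that these runs use at step $\tau$.

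\begin{lemma}\label{lem:compare}
Outside a negligible event, the following holds for every such $w$ and every prefix $uav$ of $w$, where $a\in\Sig$ and $\tau=|ua|$. Among the sets $Z$ of any given size, all but a fraction $1/n$ satisfy
\begin{equation}\label{eq:compare}
|Zuav|\le nf_v(N/n)+\eta N+\nu^c\bigl(H(Z,\tau)+\sqrt n\bigr),\qquad\text{where } N=|Zu| .
\end{equation}
\end{lemma}
\begin{proof}
Fix $w$, $uav$, $Z$ and a value $N$, and let $\theta=N/n$. Consider the event that $|Zu|=N$, the bound of Lemma~\ref{lem:cyc} holds, and~\eqref{eq:compare} fails. We show that it has probability at most $n^{O(1)}e^{-\nu^3d}$. Markov's inequality, applied to the fraction of bad sets $Z$, and Remark~\ref{rem:union} then give the lemma.

Let $m_0=\lceil\nu^3d/\zeta\rceil$, so that $m_0b\lesssim\sqrt n$. On our event $N>\nu^c(H(Z,\tau)+\sqrt n)$. Taking $c$ large, we therefore have
\begin{equation}\label{eq:small}
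H(Z,\tau)+\cyc(\ell)\le\zeta N,\qquad 6m_0b/\zeta\le\zeta N .
\end{equation}

\noindent{\bf Step 1: Admissible tuples.}
For each $x\in Zu$ choose a run $\pi_x$ from $Z$ at time 0 to $x$ at time $\tau-1$. These runs are disjoint. Call $(x,a)$ the \emph{key} of $x$, and call it \emph{light} if its load is at most $b$. A light key lies on at most $b$ of the chosen runs. Call $x$ \emph{good} if its key is light, $\pi_x$ does not use that key, and $\pi_x$ contains at most $b/\zeta$ light keys. The three conditions exclude at most $H(Z,\tau)$, $\cyc(\ell)$ and $\zeta N$ states, respectively. So at least $(1-2\zeta)N$ states are good.

A tuple of distinct good states is \emph{admissible} if none of their runs contains the key of another. Let $\cA_m$ be the set of admissible $m$-tuples. A good state is incompatible with at most $3b/\zeta$ good states, itself included. By~\eqref{eq:small}, for $1\le m\le2m_0$ each tuple in $\cA_{m-1}$ has between $(1-3\zeta)N$ and $N$ extensions in $\cA_m$. For a tuple $X$ of states, $\cD-X$ means that the transitions $(x,a)$ with $x$ in $X$ are deleted.

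\smallskip\noindent{\bf Step 2: A test function.}
For integers $\rho,\mu\ge0$ let
\[
\psi(\rho,\mu)=\int_0^1p^{\rho}e^{-p\theta\mu}\,dp .
\]
This is non-increasing in both arguments and at most $1/(\rho+1)$. Integrating the derivative of $p^\rho e^{-p\theta\mu}$ gives an identity of the kind used in the Stein--Chen method~\cite{Che75}:
\begin{equation}\label{eq:stein}
\rho\,\psi(\rho-1,\mu)-\theta\mu\,\psi(\rho,\mu)=\mathbf 1_{\rho>0}-(1-e^{-\theta\mu}),
\end{equation}
where the first term is 0 if $\rho=0$.

For a partial DFA $\cB$, compute all images in $\cB$. Let $\mu_\cB(q)$ count the states $y$ with $yv=q$, and let $\rho_\cB(q)$ count the states $x\in Zu$ with $xav=q$. Define
\[
\varphi_\cB(y)=\psi\bigl(\rho_\cB(yv),\mu_\cB(yv)\bigr)
\]
if $yv$ is defined, and $\varphi_\cB(y)=0$ otherwise. Let $\overline\varphi_\cB$ be the mean of $\varphi_\cB$ over $Q_n$. For a tuple $X=(x_1,\dots,x_m)$ put
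\[
\Delta(X)=\frac1m\sum_{i=1}^m\varphi_{\cD-X}(x_ia)-\overline\varphi_{\cD-X},
\]
where the targets $x_ia$ are those of $\cD$.

\smallskip\noindent{\bf Step 3: Many admissible tuples have large $\Delta$.}
Let $m\le2m_0$, $X'\in\cA_{m-1}$ and $\cB=\cD-X'$. The runs from $Z$ use deleted transitions in at most $mb$ pairs (transition, step), and each such pair leads to a single state of $Zuav$. So at most $mb$ states of $Zuav$ are lost in $\cB$. Also $\mu_\cB\le\mu_v$. Summing~\eqref{eq:stein} over $q$ and using the failure of~\eqref{eq:compare}, we get
\begin{equation}\label{eq:sum}
\sum_x\psi\bigl(\rho_\cB(xav)-1,\mu_\cB(xav)\bigr)\ \ge\ N\overline\varphi_\cB+\eta N-mb .
\end{equation}
Here $x$ ranges over the states that belong to $Zu$ in $\cB$ and for which $xav$ is defined in $\cB$.

Omit the at most $3\zeta N$ states $x$ that do not extend $X'$. Omit also those for which the path from $xa$ labelled $v$ uses $(x,a)$. Taking one state of the latter kind for each value of $xav$ yields disjoint closed runs starting at time $\tau-1$, so there are at most $\cyc(\ell)$ such values. The terms with a given value of $xav$ sum to at most 1.

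For each remaining $x$, deleting $(x,a)$ from $\cB$ preserves the path from $xa$ labelled $v$. At the end of this path it lowers $\rho_\cB$ by at least 1 and does not raise $\mu_\cB$. Hence the term of $x$ in~\eqref{eq:sum} is at most $\varphi_{\cD-(X',x)}(xa)$, and
\[
\sum_{x\colon (X',x)\in\cA_m}\varphi_{\cD-(X',x)}(xa)\ \ge\ N(\overline\varphi_{\cD-X'}+\eta-5\zeta).
\]

Let $\Phi_m\in[0,1]$ be the mean of $\overline\varphi_{\cD-X}$ over $\cA_m$. Sum the last inequality over $X'$, and use $|\cA_m|\le N|\cA_{m-1}|$ and the invariance of $\cA_m$ under permutations of coordinates. It follows that the mean of $\Delta$ over $\cA_m$ is at least $\Phi_{m-1}-\Phi_m+\eta-5\zeta$. Some $m$ with $m_0<m\le2m_0$ has $\Phi_m-\Phi_{m-1}\le1/m_0\le\zeta$. For this $m$ the mean of $\Delta$ is at least $\eta/2$. Since $\Delta\le1$, at least
\begin{equation}\label{eq:many}
(\eta/4)\bigl((1-3\zeta)N\bigr)^m
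\end{equation}
admissible $m$-tuples have $\Delta\ge\eta/4$.

\smallskip\noindent{\bf Step 4: This is unlikely.}
We now make no assumption on $\cD$. For a partial DFA $\cB$, let $J(\cB)$ be the number of pairs (transition, step) at which a run from $Z$ labelled $u$ first needs a missing transition. Let $\Xi_m$ count the $m$-tuples $X$ of distinct states such that, with $\cB=\cD-X$:
\begin{enumerate}
\item[(i)] all states of $X$ belong to $Zu$ in $\cB$;
\item[(ii)] $J(\cB)$ plus the size of $Zu$ in $\cB$ is at most $(1+\zeta)N$;
\item[(iii)] $\Delta(X)\ge\eta/4$.
\end{enumerate}
Condition (ii) implies $|Zu|\le(1+\zeta)N$ in $\cD$. So in every $\cD$ at most $((1+\zeta)N)^m$ tuples satisfy (i) and (ii). These two conditions and the function $\varphi_\cB$ depend only on $\cB$. Given $\cB$, the targets $x_ia$ are independent and uniform, so (iii) has probability at most $e^{-\eta^2m/8}$ by Hoeffding's inequality. Thus
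\[
\EE\,\Xi_m\le\bigl((1+\zeta)N\bigr)^me^{-\eta^2m/8}.
\]

The tuples counted in~\eqref{eq:many} satisfy (i)--(iii), since for them $J(\cB)\le mb\le\zeta N$. By Markov's inequality, $\Xi_m$ reaches~\eqref{eq:many} with probability at most
\[
(4/\eta)\,e^{(5\zeta-\eta^2/8)m}\le(4/\eta)\,e^{-\zeta m}\le(4/\eta)\,e^{-\nu^3d}.
\]
Summing over $m$ completes the proof.
\qed
\end{proof}

\begin{lemma}[Cut]\label{lem:cut}
Let $1\le|w|=\ell\le\ell_0$, and suppose that $\rk(u)\le3n/(|u|+1)$ for every proper prefix $u$ of $w$. Let $\theta>0$, and let $g$ be a factor of $w$, at a given position, with $d(g)\ge d(w)/8$. Then $g$ contains a step $\tau$ such that either $1/\theta+\tau\le\gamma\ell$, or every prefix $uav$ of $w$ with $a\in\Sig$ and $|ua|=\tau$ satisfies
\[
f_{uav}(\theta)\le f_v(f_u(\theta))+\eta f_u(\theta)+\nu^c/\sqrt n .
\]
\end{lemma}
\begin{proof}
Let $Z$ contain each state independently with probability $1-e^{-\theta}$. Given its size, $Z$ is uniform. By Lemma~\ref{lem:compare} and the concavity of $f_v$, the inequality holds at any step $\tau$ with $\EE H(Z,\tau)\lesssim\sqrt n$. If $\ell\le b$, then $H(Z,\tau)=0$. So assume $\ell>b$, which gives $2\lambda\le\gamma\ell$.

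Order the runs starting in $Z$, and stop each just before the first step at which it uses the same transition as an earlier run. The resulting family is disjoint and uses the same pairs (transition, step) as before. At most $3n/t$ of its runs are present at step $t$. Split these runs at all times divisible by $\lambda$. If $\theta>1/\lambda$, discard the pieces that start at time 0. Call the resulting family $\cF$.

Its total length is $M\lesssim n$. The number of pieces starting after time 0 is at most $\sum_{i\le\ell}3n/(i\lambda)\lesssim n/\lambda$. If the initial pieces are kept, their expected number is at most $\theta n\le n/\lambda$. So $\EE|\cF|\lesssim n/\lambda$.

Lemma~\ref{lem:words} gives at least $d/16$ steps in $g$ whose factors occur at most $16\ell/d\le\lambda/2$ times. By Lemmas~\ref{lem:light} and~\ref{lem:cyc}, at one of these steps $\tau$ the expected number of transitions of weight at least $\lambda$ used by $\cF$ is $\lesssim\ell+n/(\lambda d)\lesssim\sqrt n$. If $\tau\le\lambda$ and the initial pieces were discarded, then $1/\theta+\tau\le2\lambda\le\gamma\ell$. Otherwise every transition used from $Z$ at step $\tau$ is used by $\cF$ at that step.

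It remains to compare loads with weights. Call a use of a transition a \emph{repeat} if the same piece uses that transition later. Each step has at most $\cyc(\lambda)\lesssim\lambda$ repeats, so $\lesssim\ell$ transitions have more than $\lambda$ repeats. Any other transition of weight less than $\lambda$ has load at most $3\lambda\le b$, allowing $\lambda$ for the discarded steps. Hence $\EE H(Z,\tau)\lesssim\sqrt n$.
\qed
\end{proof}

\subsection{A Bound for All Words}

A word need not have a cut near its middle, because its rare factors may lie elsewhere. We therefore cut it into pieces each of which has either half the length or half the substring complexity.

\begin{theorem}[Ranks]\label{thm:rank}
Outside a negligible event, every word $w$ with $|w|\le\ell_0$ satisfies
\[
\rk(w)\le\Bigl(2+O\Bigl(\frac1{\ln n}\Bigr)\Bigr)\frac{n}{|w|+1}.
\]
\end{theorem}
\begin{proof}
Let $h(w)$ be the least integer $h\ge0$ with $|w|\,d(w)<2^h$; then $h(w)\le2\nu$. We prove by induction on $|w|$ that
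\begin{equation}\label{eq:ind}
\frac1{f_w(\theta)}\ \ge\ \frac1\theta+\Bigl(\frac12-9\gamma h(w)\Bigr)(|w|+1)\qquad\text{for all }\theta>0 .
\end{equation}
Letting $\theta\to\infty$ gives the theorem. For proper prefixes of $w$ it also gives the hypothesis of Lemma~\ref{lem:cut}. For the empty word, \eqref{eq:ind} is the elementary inequality $1/(1-e^{-\theta})\ge1/\theta+1/2$.

Let $|w|=\ell\ge1$, and put $d=d(w)$, $\ell'=\ell+1$ and $\alpha=1/2-9\gamma(h(w)-1)$.

\smallskip\noindent{\bf Case 1:} $\theta\ge\gamma/\ell'$.\\
Write $w=w'w''$ with $|w'|=\lceil\ell/2\rceil$. If $d(w')\ge d/8$, apply Lemma~\ref{lem:cut} to the shortest suffix $g$ of $w'$ with $d(g)\ge d/8$. If $d(w'')\ge d/8$, apply it to the shortest prefix of $w''$ with this property. The resulting $r\le2$ steps $\tau_i$ give a factorization $w=v_0a_1v_1\cdots a_rv_r$.

The piece before a cut in $w'$ and the piece after a cut in $w''$ have length at most $\ell/2$. The remaining piece is a product of two words of substring complexity less than $d/8$. It is empty if $d<8$, and otherwise its substring complexity is at most $d/4+1\le d/2$. Thus $h(v_i)\le h(w)-1$ for all $i$, and in particular $r\ge1$. By induction, for all $x>0$,
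\begin{equation}\label{eq:pieces}
1/f_{v_i}(x)\ge1/x+\alpha(|v_i|+1).
\end{equation}

Define
\[
x_i=f_{v_0a_1\cdots a_iv_i}(\theta),\qquad y_i=\frac1\theta+\alpha\sum_{j=0}^{i}(|v_j|+1)-4i\gamma\ell' .
\]
We show that $1/x_i\ge y_i$. For $i=0$ this is~\eqref{eq:pieces}. Let $i\ge1$.

Suppose that $y_{i-1}\le2\gamma\ell'$. Since $x_i\le\rk(v_i)/n$, letting $x\to\infty$ in~\eqref{eq:pieces} gives $1/x_i\ge\alpha(|v_i|+1)\ge y_i$.

Suppose that $y_{i-1}>2\gamma\ell'$. As $y_{i-1}\le1/\theta+\tau_i$, the second alternative of Lemma~\ref{lem:cut} holds. Let $z=y_{i-1}+\alpha(|v_i|+1)$; then $z\le2\ell'/\gamma$. From $x_{i-1}\le1/y_{i-1}$, \eqref{eq:pieces} and the choice of $\ell_0$ we obtain
\[
x_i\le\frac1z+\frac{\eta}{2\gamma\ell'}+\frac{\nu^c}{\sqrt n}\le\frac1z+\frac{\gamma^3}{\ell'} .
\]
Hence $1/x_i\ge z-z^2\gamma^3/\ell'\ge z-4\gamma\ell'=y_i$.

Since $\sum_j(|v_j|+1)=\ell'$, we conclude that $1/f_w(\theta)\ge1/\theta+(\alpha-8\gamma)\ell'$.

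\smallskip\noindent{\bf Case 2:} $\theta<\theta_1=\gamma/\ell'$.\\
We have
\[
\frac{\theta-f_w(\theta)}{\theta^2}=\frac1n\sum_q\mu_w(q)^2\int_0^1(1-p)\,e^{-p\theta\mu_w(q)}\,dp,
\]
which is non-negative and non-increasing in $\theta$. Put $E=(\alpha-8\gamma)\ell'$. By Case~1 applied to $\theta_1$,
\[
\frac1{f_w(\theta)}-\frac1\theta\ \ge\ \frac{\theta-f_w(\theta)}{\theta^2}\ \ge\ \frac{\theta_1-f_w(\theta_1)}{\theta_1^2}\ \ge\ \frac{E}{1+\theta_1E}\ \ge\ (\alpha-9\gamma)\ell' .
\]
So~\eqref{eq:ind} holds in both cases.
\qed
\end{proof}

\begin{remark}
The constant 2 cannot be lowered. For fixed $\ell$, the expected rank of $a^\ell$ is asymptotic to $r_\ell n$, where $r_0=1$ and $r_{\ell+1}=1-e^{-r_\ell}$~\cite{FlOd90}, and $\ell r_\ell\to2$.
\end{remark}

\section{Syntactic Complexity and Reversal}\label{sec:main}

\subsection{Lower Bound}

In this subsection $\ell=\lfloor\ell_0/2\rfloor$ and $s=\lceil\sqrt n\rceil$. We show that many words of length $\ell$ are almost injective on a set of $s$ states, and that two such words with few common factors act differently on that set.

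\begin{lemma}\label{lem:merge}
Let $p(\cD)$ be the probability that $xu=yu$, where $x,y\in Q_n$ and $u\in\Sig^\ell$ are independent and uniform. Then $p(\cD)\lesssim\ell/n$, except on an event of probability $\lesssim1/n$.
\end{lemma}
\begin{proof}
Let $r=\nu^5$, and let $h$ be least with $k^{h-1}>r$; then $k^{h+1}\lesssim1$. Let $\cE$ be the event that every state reaches more than $r$ states by words of length at most $h$. A breadth-first search to depth $h$ reveals $\lesssim1$ transitions. The probability that two of them lead to states already seen is $\lesssim n^{-2}$. If at most one does, the search finds at least $k^{h-1}$ states. So $\cE$ fails with probability $\lesssim1/n$.

Perform $m=\lceil\nu^2\rceil$ independent trials $(x,y,u)$ in the same DFA. Reveal the letters one at a time, and each target when it is first needed; in each step the run from $x$ moves first. At most $M=2m(\ell+1)$ states are seen. Abandon the experiment if the revealed transitions contradict $\cE$, or if more than $\nu^4$ revealed targets had been seen before. The latter has probability at most $(M^2/n)^{\nu^4}\le n^{-m}$.

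Until then, by~\eqref{eq:arcs}, the graph of the runs revealed so far has at most $r$ special states and at most $r$ arcs. From every state some word of length at most $h+1$ needs an unrevealed transition. Otherwise all states within $h$ steps of it would be special, contradicting $\cE$. Let $j=(h+1)\lceil2\nu k^{h+1}\rceil\lesssim1$. Given the earlier trials, consider the following events in a trial that is not abandoned.
\begin{enumerate}
\item[(a)] Either $x=y$, or both were seen in earlier trials. The probability is at most $2/n$.
\item[(b)] Some $j$ consecutive steps reveal no transition. Any $h+1$ consecutive steps reveal one with conditional probability at least $k^{-h-1}$, so the probability is at most $\ell/n^2$.
\item[(c)] A revealed target lies within undirected distance $j+1$ of a special state, in the graph revealed before it. There are $\lesssim1$ such states at any moment, so the probability is $\lesssim\ell/n$.
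\end{enumerate}

Suppose that the two runs meet although none of these occurs. By (a), the first step reveals a transition. Let $q$ be the target of the last transition revealed before they meet, the step of the meeting included. By (c), $q$ is either new or far from both ends of an arc. The other run was at a special state, so it is not at $q$ at the end of this step. If $q$ is new, the next step reveals another transition, which is impossible. Otherwise the run through $q$ either reveals another transition or enters only states of in-degree 1 for the next $j$ steps, and it cannot meet the other run in such a state. This contradicts the choice of $q$ or the failure of (b).

So in each trial the runs meet, without the experiment being abandoned, with conditional probability at most some $p_0$, where $1/n\le p_0\lesssim\ell/n$. Therefore $\EE[p(\cD)^m\mathbf 1_\cE]\le p_0^m+n^{-m}\le2p_0^m$. By Markov's inequality, $\cE$ and $p(\cD)>ep_0$ hold together with probability at most $2e^{-m}$.
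\qed
\end{proof}

Now let $j=\lceil10\nu\rceil$ and $t=\lfloor\ell/j\rfloor$. The \emph{blocks} of $u\in\Sig^\ell$ are its factors $u(\tau-j,\tau]$ for $\tau=j,2j,\dots,tj$. A pair $(u,v)$ of words of length $\ell$ is \emph{generic} if at least half of the blocks of $u$ occur only once in $uv$. A state $z\in Z$ is \emph{$u$-isolated} in $Z$ if no other state of $Z$ has the same image under $u$.

\begin{lemma}\label{lem:distinct}
Outside a negligible event, all but a fraction $1/n$ of the sets $Z$ of size $s$ have the following property. For every generic pair $(u,v)$, fewer than $s/10$ of the $u$-isolated states $z\in Z$ satisfy $zu=zv$.
\end{lemma}
\begin{proof}
For given $Z,u,v$ and a step $\tau\le\ell$, define a guessing scheme with index set $Z$. The key of $z$ is the transition used at step $\tau$ by the run from $z$ labelled $u$. The set $U_z(\cB)$ consists of the states $y$ such that $y\,u(\tau,\ell]=zv$ in $\cB$, provided there are at most $n/1000$ of them; otherwise it is empty. Take $m=\lceil\nu^3d(uv)\rceil\lesssim\ell$. By Lemma~\ref{lem:words} and Markov's inequality, outside a negligible event the conclusion of Lemma~\ref{lem:guess} holds for all $u,v,\tau$ simultaneously, for all but a fraction $1/n$ of the sets $Z$. Fix such a $Z$.

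Suppose that a generic pair has a set $W$ of at least $s/10$ isolated states with $zu=zv$. On the word $uv$ take two runs from each $z\in W$, one from time 0 to $\ell$ and one from time $\ell$ to $2\ell$. The states $zu=zv$ are distinct for distinct $z\in W$, so this family is disjoint. Apply Lemma~\ref{lem:light} with $\lambda=2$ to the ends of the blocks that occur only once. At one such step $\tau$, the number of runs using a transition of weight at least 2 is
\[
\lesssim\ell+(s^2\ell^2/n+s+\ell^2)/t\lesssim\ell .
\]

Remove their first states from $W$. Remove also the at most $2\cyc(\ell)$ states whose first run uses its key twice, and the fewer than $1000$ states $z$ for which $zu$ has more than $n/1000$ preimages under $u(\tau,\ell]$. At least $s/20$ states remain, and $s/20\ge8m$. For each of them, the transitions of its two runs other than its key form a certificate. The keys are distinct and lie in none of these certificates. Lemma~\ref{lem:guess} gives $s/20\le22s/1000$, a contradiction.
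\qed
\end{proof}

\begin{lemma}\label{lem:lower}
Let $L$ be the language of a random DFA. The probability that at least $3n/4$ states are reachable and $\kappa(L^R)<\lfloor e^{t/3}\rfloor$ is $\lesssim1/n$.
\end{lemma}
\begin{proof}
Fix transitions for which the conclusions of Lemmas~\ref{lem:merge} and~\ref{lem:distinct} hold and at least $3n/4$ states are reachable. For a uniform set $Z$ of size $s$ and a uniform $u\in\Sig^\ell$, the expected number of states of $Z$ that are not $u$-isolated is at most $2s^2p(\cD)\lesssim\ell$, which is $o(s)$. Also, at least $0.7s$ states of $Z$ are reachable with probability $1-o(1)$. So we can fix a set $Z$ that has the property in Lemma~\ref{lem:distinct}, contains at least $0.7s$ reachable states, and has at least $0.9s$ $u$-isolated states for at least half of all words $u$. Call these words \emph{good}.

A uniform pair of words fails to be generic with probability at most $e^{-t}$. Indeed, in that case at least $t/4$ blocks have another occurrence starting earlier, or at least $t/4$ have one starting later. Fix these blocks and occurrences. Reading $uv$ in the appropriate direction, every letter of the blocks is determined by a letter read before. The probability is therefore at most $2\cdot2^t(2\ell k^{-j})^{t/4}\le e^{-t}$.

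Choose $R=\lfloor e^{t/3}\rfloor$ good words independently and uniformly. Some ordered pair of them fails to be generic with probability at most $4R^2e^{-t}<1$. So we can fix $R$ good words all of whose pairs are generic.

For two of them, $u$ and $v$, at least $s/2$ reachable states $z\in Z$ are $u$-isolated and satisfy $zu\ne zv$. The graph with the edges $\{zu,zv\}$ has at least $s/2$ non-isolated vertices, so it contains a forest with at least $s/4$ edges. A uniform set $F$ separates the ends of none of these edges with probability at most $2^{-s/4}$. Hence the sets~\eqref{eq:atoms} of our $R$ words are distinct, except with probability $R^22^{-s/4}$, which is negligible.
\qed
\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:upper}
Outside a negligible event, $|T(\cD)|\le2k^{\ell_0}n^{3n/\ell_0}$.
\end{lemma}
\begin{proof}
Fewer than $k^{\ell_0}$ words are shorter than $\ell_0$. Every other word has the form $uv$ with $|u|=\ell_0$. Its transformation is determined by $u$ and by the action of $v$ on $Q_nu$, and $|Q_nu|\le3n/\ell_0$ by Theorem~\ref{thm:rank}.
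\qed
\end{proof}

Combining the two bounds gives the main results.

\begin{theorem}[Random DFAs]\label{thm:dfa}
There is an absolute constant $c$ with the following property. Let $\cD$ be a random DFA with $n$ states over a fixed alphabet of at least two letters, and let $L$ be its language. With probability tending to 1, each of $|T(\cD)|$, $\sigma(L)$ and $\kappa(L^R)$ lies between $\exp(\sqrt n/\ln^cn)$ and $\exp(\sqrt n\ln^cn)$.
\end{theorem}
\begin{proof}
We have $\kappa(L^R)-1\le\sigma(L)\le|T(\cD)|$. Apply Lemmas~\ref{lem:lower} and~\ref{lem:upper} and Proposition~\ref{prop:known}(1), and take $c=C+2$.
\qed
\end{proof}

\begin{theorem}[Almost All Regular Languages]\label{thm:main}
There is an absolute constant $c$ with the following property. Fix an alphabet of at least two letters. Among the languages $L$ over it with $\kappa(L)=n$, all but a fraction $n^{-1/2+o(1)}$ satisfy
\[
\exp\bigl(\sqrt n/\ln^c n\bigr)\ \le\ \sigma(L),\ \kappa(L^R)\ \le\ \exp\bigl(\sqrt n\,\ln^c n\bigr).
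\]
\end{theorem}
\begin{proof}
Draw a random DFA with $\lceil n/\omega\rceil$ states, and condition on its reachable part having $n$ states. A DFA whose states are all reachable has no non-trivial automorphism. So all isomorphism classes of such $n$-state DFAs arise as the reachable part in equally many ways.

Condition further on the reachable part being minimal. Then its language is uniform among those with $n$ quotients. By Proposition~\ref{prop:known}, the two conditions together have probability $\Omega(n^{-1/2})$. Under them at least three quarters of the states are reachable. The exceptional events of Lemmas~\ref{lem:lower} and~\ref{lem:upper} therefore have conditional probability $\lesssim n^{-1/2}$.
\qed
\end{proof}

Brzozowski's algorithm reverses and determinizes a DFA twice. If all states of the input are reachable, the intermediate DFA has $\kappa(L^R)$ states, and the running time is polynomial in this number and $n$.

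\begin{corollary}
Over a fixed alphabet of at least two letters, Brzozowski's algorithm takes time $\exp(n^{1/2+o(1)})$ on almost all $n$-state DFAs whose states are all reachable.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} without conditioning on minimality.
\qed
\end{proof}

\begin{remark}
Lemma~\ref{lem:upper} does not involve the final states, and it survives conditioning on any event of probability $n^{-O(1)}$. For example, require state $n-1$ to be a sink, which has probability $n^{-k}$, and make it the only final state. The language is then empty or a right ideal. Its syntactic complexity is almost always at most $\exp(\sqrt n\ln^cn)$, against the worst case $n^{n-1}$ of~\cite{BSY18}.
\end{remark}

\section{Conclusions}\label{sec:conc}

For almost all regular languages with $n$ quotients, the logarithms of the syntactic complexity and of the state complexity of the reverse equal $\sqrt n$ up to powers of $\ln n$. Thus random transformations, unlike random permutations, generate only a tiny part of what is available to them. The reason is that no word of length up to $\ell_0$ can keep its image noticeably larger than a product of independent random transformations would.

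We have not determined the power of $\ln n$, and it may differ for the two quantities. For the semigroup we conjecture that $\ln|T(\cD)|$ has order $\sqrt n\ln n$. The upper half of this would follow if all words of length $\sqrt n\ln n$ had rank $O(\sqrt n)$ in probability. Our results also concern typical values only; the expectations may be dominated by rare automata.

\end{document}
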